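\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\trips}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}

\title{Seniority Pricing for Ridesharing Platforms without Forecasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ridesharing prices have to guide drivers who plan ahead, and the standard approach computes them from a model of future supply and demand. We show that in thick markets the platform needs no such model. In the \emph{Seniority Pricing mechanism}, each driver keeps one random ticket, and the price of each trip moves in small steps as riders and drivers are visited in ticket order. The mechanism knows only that rider values lie in $[0,1]$. It is truthful for riders, and it pays each driver exactly what her rider pays.

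We allow arbitrary aggregate uncertainty, and drivers whose arbitrary dynamic costs depend on independent private signals. \emph{Every} Bayes--Nash equilibrium attains the welfare of a planner who knows the model and sees all signals, up to a loss of $\sqrt{8n}$ for each trip with $n$ requests, however long the horizon. The bound holds for every coalition, and in this form it is optimal up to a constant. For generic costs it also holds in every subgame-perfect equilibrium when drivers have common information and watch each other. In that setting every anonymous spot market has equilibria that lose almost all welfare. With a subsidy of the same order as the loss, the result extends to patient riders and to general quasi-linear dynamic economies with complementarities.
\end{abstract}

\section{Introduction}

A driver on a ridesharing platform makes investments all day. She drives empty to a stadium, waits at an airport, or turns down a trip to the suburbs, because of the prices she expects later. \citet{mfp} showed that myopic, origin-based pricing misdirects these decisions. They designed the Spatio-Temporal Pricing (STP) mechanism, under which following the welfare-optimal dispatch is a subgame-perfect equilibrium. STP derives its prices from a plan for the whole horizon. This approach faces three obstacles, of which they single out the first two as open directions.

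\begin{itemize}
\item (Uncertainty) STP needs to know all future supply and demand. In a large market a known distribution suffices \citep{cft}, but a stochastic model of a city is hard to estimate and hard to optimize over.
\item (Heterogeneity and private information) STP needs identical driver costs, known rider values and impatient riders. If drivers leave at different times or riders can wait, competitive prices may not exist. Riders can also gain by misreporting.
\item (Other equilibria) A mechanism with a good equilibrium may also have very bad ones. Drivers meet repeatedly, and they have been observed going offline together in order to raise prices \citep{cycles}.
\end{itemize}

Competitive theory suggests that the platform should not need a forecast. Suppose that spot prices clear each market as it opens, as in \citet{radner}, and that quasi-linear drivers take these prices as given. Then the first welfare theorem does the planning. The difficulty is that strategic drivers do not take prices as given. A choice made today changes what the others do tomorrow, and such effects can accumulate or be used to enforce collusion. The usual remedy makes each agent's influence small, which works when the population is large relative to the horizon. We instead arrange the market so that a driver has no influence on her own prices.

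\subsection{Our results}

We propose the \emph{Seniority Pricing} (SP) mechanism. Every participant draws a random ticket, and a driver keeps hers for the entire horizon. In each period the platform makes one pass through the participants in ticket order. Each trip has a stack of waiting riders, and its price is proportional to the height of the stack. A rider may join the stack, and a driver may take the rider on top. The mechanism has the following properties.

\begin{itemize}
\item No forecasts: it uses nothing about future demand, travel times, or drivers' costs and plans.
\item Budget balance: every fare passes unchanged from a rider to her driver.
\item Rider truthfulness: each rider answers one take-it-or-leave-it offer.
\item Flexibility: drivers choose their own actions, with no penalties and no obligations.
\item Near-optimality in every equilibrium, for the whole economy and for every coalition.
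\end{itemize}

\paragraph{The model.}
A public state evolves according to an arbitrary stochastic process. Each driver faces her own dynamic decision problem, which may depend on this state and on her private signals. This covers location preferences, exit times, charging needs and random travel times. Riders have private values in $[0,1]$. Private signals are independent across participants. Our benchmark is a planner who knows all distributions, observes every signal as it arrives, and controls every driver.

\paragraph{Main results.}
Let $n_e$ be the number of requests for trip $e$, and let
\begin{equation}\label{eq:Lambda}
\Lambda \triangleq \E\sum_{e}\sqrt{8n_e}.
\end{equation}
When drivers do not observe one another, every Bayes--Nash equilibrium of SP has welfare within $\Lambda$ of the benchmark. Moreover, every coalition receives what it could achieve alone, less $\Lambda$ (Theorem~\ref{thm:private}). By the Cauchy--Schwarz inequality, the loss per request is at most $\sqrt{8/\bar n}$, where $\bar n$ is the expected number of requests divided by the expected number of requested trips. This bound does not depend on the horizon, the network or the number of scenarios.

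When drivers have common information and observe each other perfectly, the subgame-perfect outcome is unique for generic costs and satisfies the same bounds (Theorem~\ref{thm:public}). Drivers do not need a prior either, since standard learning rules suffice (Corollary~\ref{cor:learning}). If rider values have a density bounded away from zero, the quoted prices approach the competitive prices (Theorem~\ref{thm:prices}).

Ordinary spot markets cannot give such a guarantee. Every anonymous spot mechanism, at every market size, has subgame-perfect equilibria whose share of the optimal welfare tends to zero as the horizon grows (Theorem~\ref{thm:anonymous}). The square-root loss is also necessary: for coalitions under any mechanism without a deficit, and for total welfare under any mechanism that does not collect and relay information in advance (Theorem~\ref{thm:lower}).

Finally, we let both sides of the market plan ahead. A mirror image of SP makes all equilibria nearly efficient in any quasi-linear dynamic exchange economy with perishable goods, bounded trades and bounded marginal values (Theorem~\ref{thm:general}). This is a first welfare theorem for finitely many strategic agents, with an error per good that is uniform in the horizon.

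These results give up some properties of STP. They are informative only when trips have many requests, prices are not exactly anonymous, and the guarantees hold in expectation from the start of the horizon, not from every history.

\subsection{Related Work}

The closest work is that of \citet{cft}, who extend spatio-temporal pricing to stochastic networks. Their platform knows the scenario tree and the distributions of supply and demand, and solves a multistage stochastic program in each period. For a fixed horizon, common trip costs and Markov strategies, they show that all approximate equilibria become optimal as the market is scaled up. We work in the same thick-market regime. We remove the platform's knowledge and the optimization, allow general private driver problems and history-dependent strategies, and give an explicit bound that is uniform in the horizon. \citet{yuma} dispense with a demand model by adjusting origin-destination prices over repetitions of a fluid market. Our market need never repeat.

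Dynamic versions of the VCG and expected-externality mechanisms have an exactly efficient equilibrium, and require the designer to know the stochastic model \citep{bv,as}. The prior-free mechanisms of \citet{csoka} give utility guarantees that withstand collusion, and have agents report their distributions at the outset.

Selling goods in a sequence of auctions can be very inefficient, even without complementarities \citep{pst,fls}. In large markets all equilibria become efficient when the goods are sold \emph{simultaneously} \citep{large,coletao}. Theorem~\ref{thm:general} gives such a result for goods that must be traded as they appear. Anti-folk theorems obtain approximate price-taking from noisy monitoring, when the population is large for the given discount factor \citep{green,pru}. We need no relation between the population and the horizon.

Several ingredients of our design are familiar. The order comes from random serial dictatorship \citep{rsd}, and pricing an agent from the behavior of others is the principle behind random-sampling auctions \citep[e.g.,][]{muda}. Updating a price after each agent in a random order is a standard method in online allocation \citep{ad}. Prices that track an inventory or a queue appear in market making \citep{hanson} and in waiting lists \citep{alqs}, and last-in-first-out service has been combined with such prices in network control \citep{lifo}. Our analysis is a smoothness argument with resampled types \citep{roughgarden,st}, and it uses a card-guessing bound of the kind studied by \citet{bh}. To our knowledge, the new step is to adjust prices along one permanent order of the agents and to restart them in every period. Price adjustment then never feeds back to an agent over time, so a one-shot argument controls all equilibria of the dynamic game.

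\section{Preliminaries}\label{sec:prelim}

Time is divided into periods $t=1,\dots,T$. A \emph{trip} consists of an origin, a destination and a starting period. Let $\trips_t$ be the finite set of trips that start in period $t$. For a sequence $x$, we write $x^t=(x_1,\dots,x_t)$.

Weather, traffic and public events are described by a \emph{state} $\xi=(\xi_1,\dots,\xi_T)$, which has finite support and an arbitrary distribution. Drivers observe $\xi_t$ at the start of period $t$. The \emph{participants} are a finite set $\D$ of drivers and a finite set $\R$ of potential riders. Each participant $a$ has a private signal $\theta_a$. We assume (S1) that \emph{$\xi$ and the signals of the different participants are mutually independent.} Values and costs may be correlated in any way through $\xi$.

Each rider belongs to the set $\R_e$ of one trip $e$. For $e\in\trips_t$, the state $\xi^t$ determines which riders in $\R_e$ make a request, and $n_e$ is their number. A requesting rider $j$ learns $\theta_j$ in period $t$. Her value $v_j\in[0,1]$ is a function of $(\xi^t,\theta_j)$. Riders who make no request do nothing and are not served. Until Section~\ref{sec:general} we assume (S2) that \emph{riders are impatient: a rider who is not served leaves.}

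Driver $i$'s signal is a sequence $\theta_i=(\theta_{i,1},\dots,\theta_{i,T})$ with finite support, and she learns $\theta_{i,t}$ at the start of period $t$. She then chooses an \emph{action} from a finite set $A_t$. Each action offers one seat on each trip in some subset of $\trips_t$. The subset is empty for actions such as waiting, relocating or going offline. The nonempty set of feasible actions and their costs are arbitrary functions of $\xi^t$, $\theta_i^t$ and her own earlier actions. She incurs the cost of an action whether or not its seats are filled. Utilities are quasi-linear, and $U_a$ denotes the realized utility of participant $a$. After scaling values, the model of \citet{mfp} is a special case with no randomness and identical costs.

A \emph{plan} for a coalition $S\subseteq\D\cup\R$ chooses, in each period, the actions of the drivers in $S$ and the riders in $S$ to be served. It may use the state and all private signals received so far. On each trip it serves at most as many riders as its drivers offer seats. Its \emph{welfare} is the expected value of the riders served minus the expected cost of the drivers in $S$. Let $\OPT(S)$ be the supremum of the welfare over plans, and let $\OPT=\OPT(\D\cup\R)$.

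The usual way to price without a forecast is to clear each trip separately. We use this as a baseline.

\begin{definition}[Anonymous spot mechanism]\label{def:spot}
An \emph{anonymous spot mechanism} runs a finite game for each trip, among the riders who request it and the drivers who offer a seat on it. The game determines a lottery over matchings and payments. It treats drivers symmetrically, and its rules do not depend on the period or on past play. There are no other payments.
\end{definition}

Uniform-price and pay-as-bid double auctions, with a finite bid grid and random tie-breaking, are examples. We will test such mechanisms on the following economy.

\begin{example}[The airport]\label{ex:airport}
There are $2n$ drivers and $J$ rounds of two periods each. In the first period of round $r$, driver $i$ either stays home for free or drives to the airport at a cost $c_{i,r}\in(1/2,3/4)$. In the second period, $n$ riders with value $1$ request the trip downtown, and every driver at the airport offers a seat on it at no further cost. Sending $n$ drivers in each round shows that $\OPT\ge nJ/4$.
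\end{example}

\section{Decentralizing a Plan}

A plan tells each driver what to do based on signals that she cannot see. In this section we replace it by rules that participants can follow alone, and we bound the price differences that these rules meet in a random order.

A \emph{policy} $y_i$ chooses driver $i$'s action in period $t$ as a function of $\xi^t$, $\theta_i^t$ and a private coin. It does not look at prices. Let $y_{i,e}$ indicate that the policy offers a seat on trip $e$, and let $c_i(y_i)$ be its total cost. A policy for rider $j$ is a service indicator $z_j$, determined by the state up to her period, $\theta_j$ and a private coin. Coins are independent of each other and of everything else.

\begin{definition}[Balanced profile]
A profile $(y,z)$ of policies for the members of $S$ is \emph{balanced} if, for every trip $e$,
\begin{equation}\label{eq:balanced}
\E\Big[\sum_{j\in S\cap\R_e}z_j\,\Big|\,\xi\Big]\le \E\Big[\sum_{i\in S\cap \D}y_{i,e}\,\Big|\,\xi\Big].
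\end{equation}
Its \emph{value} is $V(y,z)\triangleq\E\big[\sum_{j\in S\cap\R}v_jz_j-\sum_{i\in S\cap\D}c_i(y_i)\big]$.
\end{definition}

\begin{lemma}[Decentralization]\label{lem:decentral}
For every plan for $S$, there is a balanced profile for $S$ whose value equals the welfare of the plan.
\end{lemma}

The proof is in Appendix~\ref{app:decentral}. Each participant samples the signals of the others and does what the plan would then ask of her.

\begin{lemma}[Random Order]\label{lem:order}
Let $s_1,\dots,s_M$ be bounded, independent random variables with $\sum_a\E s_a=0$, measurable with respect to a $\sigma$-field $\mathcal G$. Let $\pi$ be a uniformly random permutation of $\{1,\dots,M\}$, independent of $\mathcal G$. Suppose that each $P_r\in[0,1]$ is determined by $\mathcal G$ and $\pi(1),\dots,\pi(r-1)$. Then
\[
\E\sum_{r=1}^M P_r\,s_{\pi(r)}\le\Big(\sum_a\E s_a^2\Big)^{1/2}.
\]
\end{lemma}

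See Appendix~\ref{app:order}. Think of $s_a$ as positive for buyers and negative for sellers. A price that is set before seeing who comes next cannot be systematically high for buyers and low for sellers.

\section{The Seniority Pricing Mechanism}

\subsection{The Mechanism and the Induced Game}

\begin{definition}[Seniority Pricing]\label{def:sp}
Each participant $a$ receives one independent, uniformly distributed ticket $u_a\in[0,1]$. Her \emph{seniors} are the participants with smaller tickets, and her \emph{juniors} are those with larger ones. In period $t$, each trip $e\in\trips_t$ starts with an empty stack, and $B_e\triangleq\max\{1,\lceil\sqrt{2n_e}\,\rceil\}$. Let $h_e$ be the current height of the stack. The mechanism visits the drivers and the period's requesting riders in increasing order of their tickets.
\begin{itemize}
\item A rider $j\in\R_e$ is quoted $q_j=(h_e+1)/B_e$. If she accepts, she is placed on top of the stack.
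\item A driver is quoted $h_e/B_e$ for every $e\in\trips_t$, and chooses an action. For each trip $e$ on which she offers a seat and $h_e>0$, the top rider leaves the stack, rides with her, and pays her the quoted price.
\end{itemize}
Riders who remain on a stack after the pass are \emph{stranded}. They are not served and pay nothing.
\end{definition}

The rider at height $h$ was quoted $h/B_e$, so every served rider pays exactly her quote. The budget is balanced on every ride, whatever the participants do. Accepting if and only if $v_j>q_j$ is a dominant strategy for a rider and never gives her negative utility. We assume throughout that riders use it, so equilibrium refers to the game among the drivers. No rider accepts a price of $1$, and hence $h_e\le B_e-1$. Stranded riders occupy distinct heights, so
\begin{equation}\label{eq:stranded}
\sum_{j\in\R_e\text{ stranded}}(1-q_j)\le\sum_{h=1}^{B_e-1}\Big(1-\frac h{B_e}\Big)=\frac{B_e-1}{2}.
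\end{equation}

\begin{example}
A trip has four requests, so $B_e=3$. The first three participants are riders with values $0.6$, $0.5$ and $0.9$. The first accepts $1/3$, the second declines $2/3$, and the third accepts $2/3$. A driver comes next and takes the third rider for $2/3$. The next driver is quoted $1/3$, and prefers to wait for a game that is about to end. The last rider has value $0.4$ and declines $2/3$. A final driver takes the first rider for $1/3$. By waiting, the second driver raised the last rider's quote. In this way the coming event enters current prices, although the platform knows nothing about it.
\end{example}

We study two assumptions about what drivers observe.
\begin{itemize}
\item Under \emph{private monitoring}, a driver sees the state, her own signals, her own ticket and the prices quoted to her. The solution concept is Bayes--Nash equilibrium.
\item Under \emph{public monitoring}, there are no private signals, so all values and costs are determined by the state and the drivers' actions. Drivers' tickets are public from the start, and riders' tickets become public with their requests. In each period the drivers simultaneously choose \emph{responses}, which map quoted prices to feasible actions. Responses and actions become public at the end of the period. As in \citet{mfp}, the solution concept is subgame-perfect equilibrium (SPE).
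\end{itemize}
In both cases the platform uses only the requests, the riders' answers and the seats offered.

Let $\omega$ collect the state, the signals and the coins. It is independent of the tickets. Call a driver's strategy \emph{upward-looking} if each of her actions is determined by $\omega$, her own ticket and earlier actions, and the names, tickets and preceding actions of her seniors. Under private monitoring every strategy is upward-looking.

\begin{lemma}[No Feedback]\label{lem:feedback}
Suppose that the drivers among the $r$ most senior participants use upward-looking strategies. Then the stack heights left by these $r$ participants, in all periods, are determined by $\omega$ and by their names, tickets and strategies.
\end{lemma}

The proof is in Appendix~\ref{app:feedback}. Thus a driver whose seniors look upward cannot change any price that she will ever be quoted. This is the reason that tickets are permanent. If they were redrawn, she could affect a junior today who becomes her senior tomorrow.

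\subsection{Welfare in Every Equilibrium}

Let $p_{a,e}$ be the value of $h_e/B_e$ when the pass in the period of $e$ reaches ticket $u_a$. The \emph{regret} of driver $i$ with respect to a policy $y_i$ is
\[
\Reg_i(y_i)\triangleq\E\Big[\sum_e p_{i,e}\,y_{i,e}-c_i(y_i)\Big]-\E U_i .
\]

\begin{lemma}[Welfare Inequality]\label{lem:welfare}
Suppose that all drivers use upward-looking strategies. For every coalition $S$ and every balanced profile $(y,z)$ for $S$,
\[
\sum_{a\in S}\E U_a\ \ge\ V(y,z)-\Lambda-\sum_{i\in S\cap\D}\Reg_i(y_i).
\]
\end{lemma}

We prove the lemma in Appendix~\ref{app:welfare}. As in the first welfare theorem, we compare each participant's utility with what her policy would earn at her own prices. Summing the comparisons leaves three errors on each trip: the stranded riders, the step of $1/B_e$ between the quotes to riders and to drivers, and the variation of the price along the order. Lemma~\ref{lem:order} bounds the third error, and $B_e$ balances the first two.

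Since the budget is balanced, the welfare $W$ of a strategy profile equals $\sum_a\E U_a$. The next two theorems are our main result.

\begin{theorem}\label{thm:private}
Under private monitoring, SP has a Bayes--Nash equilibrium, and every Bayes--Nash equilibrium satisfies
\begin{equation}\label{eq:main}
\sum_{a\in S}\E U_a\ \ge\ \OPT(S)-\Lambda\qquad\text{for all }S\subseteq\D\cup\R .
\end{equation}
In particular, $W\ge\OPT-\Lambda$. The inequality for a given $S$ holds whenever the drivers in $S$ best respond, whatever strategies the other drivers use.
\end{theorem}

The proof is in Appendix~\ref{app:private}. Under public monitoring, a senior is able to punish a junior. However, the most senior driver faces a decision problem that no other driver can affect. Unless she is exactly indifferent, she has no credible threat and ignores her juniors. The same argument then applies to the second driver, and so on. To rule out indifference, define the \emph{$\varepsilon$-perturbation} of an economy by adding a constant $\varepsilon_{i,t,\alpha}$ to driver $i$'s cost of action $\alpha$ in period $t$.

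\begin{theorem}\label{thm:public}
Fix any economy with public monitoring. For Lebesgue-almost every $\varepsilon$, SP has an SPE in the $\varepsilon$-perturbation, any two SPE produce the same actions almost surely, and every SPE satisfies \eqref{eq:main}.
\end{theorem}

See Appendix~\ref{app:public}. Lemma~\ref{lem:welfare} also applies out of equilibrium, where mistakes weaken the guarantee only by what they cost the drivers who make them. In particular, nobody needs to know any distribution.

\begin{corollary}\label{cor:learning}
Repeat an economy with private monitoring for $K$ days, with new riders and independent states and signals on each day. Let $\Pi_i$ be driver $i$'s finite set of deterministic policies, and suppose that her daily utility always lies in a given interval of length $\rho$. If each driver selects her daily policy by the exponential weights rule, the average daily welfare is at least
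\[
\OPT-\Lambda-\rho\sum_{i\in\D}\sqrt{\frac{\ln|\Pi_i|}{2K}} .
\]
\end{corollary}

\subsection{Convergence to Competitive Prices}

With indivisible drivers, exact competitive equilibria need not exist in our model. The appropriate substitute clears each market in expectation given the state.

\begin{definition}[Competitive prices]\label{def:competitive}
Let $p^*_e\in[0,1]$ be a function of $\xi^t$ for each $e\in\trips_t$. These prices are \emph{competitive} if there is a balanced profile $(y,z)$ for $\D\cup\R$ such that (i) each $y_i$ maximizes $\E[\sum_ep^*_ey_{i,e}-c_i(y_i)]$, (ii) $z_j=\one{v_j>p^*_e}$ for each requesting rider $j\in\R_e$, and (iii) \eqref{eq:balanced} is an equality whenever $p^*_e>0$.
\end{definition}

\begin{theorem}\label{thm:prices}
Suppose that, given $\xi$, each requesting rider's value has a density of at least $\lambda>0$ on $[0,1]$. Then competitive prices $p^*$ exist, and every Bayes--Nash equilibrium of SP under private monitoring satisfies
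\[
\E\sum_e\ \sum_{j\in\R_e\text{ requesting}}(q_j-p^*_e)^2\le\frac{5\Lambda}{2\lambda}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:prices}. The mean squared error per request is $O(1/(\lambda\sqrt{\bar n}))$. In a thick market, therefore, most riders on a trip are quoted nearly the same price, and it is nearly the price that a platform with a correct model would compute.

\subsection{Impossibility Results}

\begin{theorem}\label{thm:anonymous}
Fix an anonymous spot mechanism and $n\ge1$. There are a constant $C$ and a nonempty open interval $I\subseteq(1/2,3/4)$ with the following property. For every $J$ and all costs $c_{i,r}\in I$, the economy of Example~\ref{ex:airport}, with simultaneous moves and publicly observed past actions, has an SPE with welfare at most $C$.
\end{theorem}

\begin{proof}
Let $N=2n$. For each $x\in\{1,\dots,N\}$, fix an equilibrium of the spot game with $x$ drivers that is symmetric among the drivers; every finite game has an equilibrium invariant under its symmetries \citep{nash}. Let $g(x)$ be a driver's expected payment in it. This equilibrium will be played whenever $x$ drivers come, and later play will not depend on its outcome. Choose $c$ and $\delta>0$ such that $(c-2\delta,c+2\delta)$ lies in $(1/2,3/4)$ and contains no $g(x)$. Let $I=(c-\delta,c+\delta)$.

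If $g(1)<c$, it is an SPE for nobody ever to come, and welfare is zero. If $g(N)>c$, it is an SPE for everybody always to come, and welfare is at most $J(n-N/2)=0$.

Otherwise $g(x)>c>g(x+1)$ for some $1\le x<N$. For every set $X$ of $x$ drivers, it is an equilibrium of a single round for exactly the drivers in $X$ to come. Each of them earns at least $\delta$, and the others earn zero. Following \citet{bk}, we use these equilibria as rewards and punishments. Let $\kappa=\lceil g(1)/\delta\rceil$ and $C=nN\kappa$. If $J\le N\kappa$, repeating any one of them proves the claim.

If $J>N\kappa$, let nobody come in the first $J-N\kappa$ rounds. In the remaining rounds, play a fixed sequence of these equilibria in which each driver belongs to $X$ at least $\kappa$ times. The first time that anyone comes during the first phase, select one such driver, and play an equilibrium whose set $X$ excludes her in all later rounds. Play in the second phase, and play after such a deviation, is a fixed sequence of single-round equilibria, so it is subgame perfect. In the first phase, a deviator earns at most $g(1)$ in total, and a conforming driver earns at least $\kappa\delta\ge g(1)$. The profile is therefore an SPE, and it serves at most $C$ riders.
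\end{proof}

Since $\OPT\ge nJ/4$, the share of the optimum obtained in these equilibria tends to zero with $J$. In this example, perturbing action costs amounts to changing the $c_{i,r}$ and adding constants to utilities. So for almost all of the same costs, Theorem~\ref{thm:public} gives SP a share of at least $1-\sqrt{128/n}$ in every SPE and for every $J$. If SP drew new tickets after the drivers had arrived, it would itself be an anonymous spot mechanism.

We next show that the order of $\Lambda$ cannot be improved.

\begin{theorem}\label{thm:lower}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] There is an economy with no uncertainty and $n$ requests for every trip in which every outcome without a deficit, even a randomized one, leaves some coalition $S$ with $\sum_{a\in S}\E U_a\le\OPT(S)-\frac1{10}\sum_e\sqrt{n_e}$.
\item[(ii)] There is an economy with one trip and $n$ requests in which $W\le\OPT-\sqrt n/7$, for every mechanism and all strategies under which no information passes between drivers before the requests arrive.
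\end{enumerate}
\end{theorem}

Both constructions are in Appendix~\ref{app:lower}. Both allow the platform to know the model.

\section{Patient Riders and General Economies}\label{sec:general}

We now drop (S2). Every participant $a$ is modeled as a driver was in Section~\ref{sec:prelim}, with values counted as negative costs. An action in period $t$ specifies a net purchase $x_{a,e}\in\{-d,\dots,d\}$ of each good $e\in\trips_t$. Unsold units perish, and a missing unit can be obtained from an outside source at cost $1$. This last assumption replaces the bound on values. A rider who wants one ride worth at most $1$, and is free to give up, never needs the outside source. Welfare is
\[
W=-\E\Big[\sum_ac_a+\sum_e\Big(\sum_ax_{a,e}\Big)^+\Big],
\]
where $c_a$ is the total cost of $a$, and $\OPT$ is its supremum over plans. Let $n_e\ge1$ now be a known upper bound on the total number of units of $e$ that can be demanded. The model includes patient riders, round trips, and production with arbitrary complementarities across goods and periods.

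A spot market now needs a subsidy. Suppose that riders and drivers must both pay a small cost to be present. If the mechanism deals only with those present and never runs a deficit, a lone arrival gets nothing, so it is an equilibrium for nobody to come. We therefore let the platform buy seats before it has found riders for them.

\begin{definition}[Seniority Pricing with inventory]
Tickets and passes are as in Definition~\ref{def:sp}. Let $B_e=\lceil\sqrt{2dn_e}\,\rceil$. The platform's stock $h_e$ of good $e$ starts at zero. A participant sees the stocks and chooses an action, and her units are traded one at a time.
\begin{itemize}
\item To buy a unit, she pays $1-h_e/B_e$. If $h_e>0$, the stock falls by one. If $h_e=0$, her payment buys the unit from the outside source.
\item When she sells a unit and $h_e<B_e$, the stock rises by one, and she receives $1-h_e/B_e$ at the new stock. If $h_e=B_e$, the unit is discarded and she receives nothing.
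\end{itemize}
\end{definition}

\begin{theorem}\label{thm:general}
Under Seniority Pricing with inventory, the platform's net outlay on good $e$ never exceeds $\sqrt{dn_e/2}$. Under private monitoring, Bayes--Nash equilibria exist, and each of them satisfies
\[
W\ \ge\ \OPT-\sum_e\sqrt{8dn_e}.
\]
Under public monitoring, the same holds for subgame-perfect equilibria in almost every perturbation of the economy.
\end{theorem}

The proof is in Appendix~\ref{app:general}. Welfare here is net of the subsidy.

\section{Concluding Remarks}

A platform with thick markets can leave forecasting to its drivers, provided that no driver can move her own future prices. A permanent random order achieves this while still letting prices respond to supply and demand. The resulting loss is of the order of the square root of each market's size, in every equilibrium and over any horizon.

\paragraph{Thin markets.}
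Our bound needs many requests for the same trip, whereas STP is exact at any size under its stronger assumptions. Theorem~\ref{thm:lower} uses heterogeneous drivers. For identical drivers, we do not know whether many requests per \emph{location} would suffice without a forecast.

\paragraph{Fairness and restarts.}
Identical drivers with different tickets can earn different amounts, and the earliest tickets see low prices. Tickets must therefore be tied to identities, so that nobody can draw again. Positions also become correlated with tickets over time, which is why we make no claim about welfare conditional on an arbitrary history.

\paragraph{Information and cartels.}
Assumption (S1) excludes a driver who privately knows something about future demand. Theorem~\ref{thm:public} rules out self-enforcing collusion, but it does not cover binding agreements, or private signals combined with communication among drivers. These cases remain open.

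\begin{thebibliography}{99}\small
\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{rsd} A.~Abdulkadiro\u{g}lu and T.~S\"onmez. Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica}, 66(3), 1998.
\bibitem[Agrawal and Devanur(2015)]{ad} S.~Agrawal and N.~Devanur. Fast algorithms for online stochastic convex programming. In \emph{SODA}, 2015.
\bibitem[Ashlagi et~al.(2020)]{alqs} I.~Ashlagi, J.~Leshno, P.~Qian, and A.~Saberi. Queue lengths as constantly adapting prices: Allocative efficiency under random dynamics. In \emph{EC}, 2020.
\bibitem[Athey and Segal(2013)]{as} S.~Athey and I.~Segal. An efficient dynamic mechanism. \emph{Econometrica}, 81(6), 2013.
\bibitem[Benoit and Krishna(1985)]{bk} J.-P.~Benoit and V.~Krishna. Finitely repeated games. \emph{Econometrica}, 53(4), 1985.
\bibitem[Bergemann and V\"alim\"aki(2010)]{bv} D.~Bergemann and J.~V\"alim\"aki. The dynamic pivot mechanism. \emph{Econometrica}, 78(2), 2010.
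\bibitem[Blackwell and Hodges(1957)]{bh} D.~Blackwell and J.~L.~Hodges. Design for the control of selection bias. \emph{Annals of Mathematical Statistics}, 28(2), 1957.
\bibitem[Cashore et~al.(2022)]{cft} J.~M.~Cashore, P.~I.~Frazier, and \'E.~Tardos. Dynamic pricing provides robust equilibria in stochastic ridesharing networks. arXiv:2205.09679, 2022.
\bibitem[Cesa-Bianchi and Lugosi(2006)]{cbl} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem[Cole and Tao(2015)]{coletao} R.~Cole and Y.~Tao. Large market games with near optimal efficiency. arXiv:1508.07370, 2015.
\bibitem[Cs\'oka(2025)]{csoka} E.~Cs\'oka. Prior-free collusion-proof dynamic mechanisms. arXiv:2511.15727, 2025.
\bibitem[Feldman et~al.(2013)]{fls} M.~Feldman, B.~Lucier, and V.~Syrgkanis. Limits of efficiency in sequential auctions. arXiv:1309.2529, 2013.
\bibitem[Feldman et~al.(2016)]{large} M.~Feldman, N.~Immorlica, B.~Lucier, T.~Roughgarden, and V.~Syrgkanis. The price of anarchy in large games. In \emph{STOC}, 2016.
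\bibitem[Green(1980)]{green} E.~J.~Green. Noncooperative price taking in large dynamic markets. \emph{Journal of Economic Theory}, 22(2), 1980.
\bibitem[Hanson(2003)]{hanson} R.~Hanson. Combinatorial information market design. \emph{Information Systems Frontiers}, 5(1), 2003.
\bibitem[Huang et~al.(2013)]{lifo} L.~Huang, S.~Moeller, M.~Neely, and B.~Krishnamachari. LIFO-backpressure achieves near-optimal utility-delay tradeoff. \emph{IEEE/ACM Transactions on Networking}, 21(3), 2013.
\bibitem[Ma et~al.(2018)]{mfp} H.~Ma, F.~Fang, and D.~C.~Parkes. Spatio-temporal pricing for ridesharing platforms. arXiv:1801.04015, 2018.
\bibitem[Milgrom and Weber(1985)]{mw} P.~Milgrom and R.~Weber. Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research}, 10(4), 1985.
\bibitem[Nash(1951)]{nash} J.~Nash. Non-cooperative games. \emph{Annals of Mathematics}, 54(2), 1951.
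\bibitem[Paes~Leme et~al.(2012)]{pst} R.~Paes~Leme, V.~Syrgkanis, and \'E.~Tardos. Sequential auctions and externalities. In \emph{SODA}, 2012.
\bibitem[Pai et~al.(2014)]{pru} M.~Pai, A.~Roth, and J.~Ullman. An anti-folk theorem for large repeated games with imperfect monitoring. arXiv:1402.2801, 2014.
\bibitem[Radner(1972)]{radner} R.~Radner. Existence of equilibrium of plans, prices, and price expectations in a sequence of markets. \emph{Econometrica}, 40(2), 1972.
\bibitem[Roughgarden(2015)]{roughgarden} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 62(5), 2015.
\bibitem[Segal-Halevi et~al.(2018)]{muda} E.~Segal-Halevi, A.~Hassidim, and Y.~Aumann. MUDA: A truthful multi-unit double-auction mechanism. In \emph{AAAI}, 2018.
\bibitem[Syrgkanis and Tardos(2013)]{st} V.~Syrgkanis and \'E.~Tardos. Composable and efficient mechanisms. In \emph{STOC}, 2013.
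\bibitem[Yu and Ma(2023)]{yuma} C.~Yu and H.~Ma. Iterative network pricing for ridesharing platforms. arXiv:2311.08392, 2023.
\bibitem[Yu et~al.(2022)]{cycles} C.~Yu, H.~Ma, and A.~Wierman. Price cycles in ridesharing platforms. arXiv:2202.07086, 2022.
\end{thebibliography}

\appendix

\section{Proofs}

Tickets are distinct almost surely, and we ignore the event that they are not.

\subsection{Proof of Lemma~\ref{lem:decentral}}\label{app:decentral}

Let the coin of each $a\in S$ be an independent copy $\tilde\theta_{-a}$ of the other participants' signals. Her policy is to do what the plan prescribes for her at $(\xi,\theta_a,\tilde\theta_{-a})$. This uses only information that she has at the time. It is feasible, because her feasible actions depend only on the state, her own signals and her own earlier actions.

By (S1), given $\xi$, the vector $(\theta_a,\tilde\theta_{-a})$ has the same law as $\theta$. Her seats, service indicator, value received and cost therefore have the same conditional expectations given $\xi$ as under the plan. Taking conditional expectations of the plan's seat constraints gives \eqref{eq:balanced}. Summing the expected values and costs shows that the value of the profile is the welfare of the plan. \qed

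\subsection{Proof of Lemma~\ref{lem:order}}\label{app:order}

Let $v=\sum_a\E s_a^2$. Fix $r$, let $\ell=M-r+1$, and let $Z=\sum_{r'\ge r}s_{\pi(r')}$. Given $\mathcal G$ and $\pi(1),\dots,\pi(r-1)$, both $P_r$ and $Z$ are known, and $\pi(r)$ is uniform on the $\ell$ remaining indices. Hence
\[
\E[P_rs_{\pi(r)}]=\E[P_rZ]/\ell\le\E[Z^+]/\ell .
\]
The remaining indices form a uniform $\ell$-subset that is independent of $s$, so $\E Z=0$. Let $\beta\ge0$ be the probability that this subset contains two given indices. By independence,
\[
\E Z^2=\frac{\ell}{M}v+\beta\sum_{a\ne b}\E s_a\,\E s_b=\frac\ell Mv-\beta\sum_a(\E s_a)^2\le\frac\ell Mv .
\]
Thus $\E Z^+=\frac12\E|Z|\le\frac12\sqrt{\ell v/M}$. Summing over $r$ gives at most $\frac12\sqrt{v/M}\sum_{\ell=1}^M\ell^{-1/2}\le\sqrt v$. \qed

\subsection{Proof of Lemma~\ref{lem:feedback}}\label{app:feedback}

List the turns of the $r$ participants by period, and within a period by ticket, and argue by induction along the list. Each stack starts empty, and $B_e$ is determined by $\xi$. The heights at a listed turn are therefore determined by $\xi$ and the earlier listed turns. A rider's answer depends only on her quote and her value. A driver's action depends only on $\omega$, and on the names, tickets and earlier turns of herself and her seniors, all of whom are among the $r$ participants. So every listed action, and every height that it leaves, is determined by the stated data. \qed

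\subsection{Proof of Lemma~\ref{lem:welfare}}\label{app:welfare}

We include the coins of $(y,z)$ in $\omega$. Sums over $i$ and $j$ below range over the drivers and the requesting riders in $S$.

\medskip\noindent\emph{Step 1: Individual utilities.}
A requesting rider $j\in\R_e$ has $q_j=p_{j,e}+1/B_e$, and
\[
U_j=(v_j-q_j)^+-(v_j-q_j)\one{j\text{ stranded}}\ \ge\ z_j\Big(v_j-p_{j,e}-\frac1{B_e}\Big)-(1-q_j)\one{j\text{ stranded}} .
\]
For a driver, $\E U_i=\E[\sum_ep_{i,e}y_{i,e}-c_i(y_i)]-\Reg_i(y_i)$ by definition. Let $k_e=\E[\sum_{j\in\R_e}z_j\mid\xi]$, so that $k_e\le n_e$. Summing over $S$ and using \eqref{eq:stranded} gives
\begin{equation}\label{eq:sum}
\sum_{a\in S}\E U_a\ge V(y,z)-\sum_i\Reg_i(y_i)-\sum_e\E\Big[\frac{B_e-1}2+\frac{k_e}{B_e}+G_e\Big],
\end{equation}
where $G_e=\sum_{j\in\R_e}p_{j,e}z_j-\sum_ip_{i,e}y_{i,e}$.

\medskip\noindent\emph{Step 2: The price gap.}
Fix $e$ and condition on $\xi$. By \eqref{eq:balanced}, there is $\gamma\in[0,1]$ with $\gamma\,\E[\sum_iy_{i,e}\mid\xi]=k_e$. Set $s_j=z_j$ for $j\in S\cap\R_e$, set $s_i=-\gamma y_{i,e}$ for $i\in S\cap\D$, and set $s_a=0$ for all other participants. Prices are nonnegative, so $G_e\le\sum_ap_{a,e}s_a$. Given $\xi$, each $s_a$ depends only on $a$'s signal and coin, so these variables are independent. Their conditional means sum to zero, and their conditional second moments sum to $k_e+\gamma k_e\le2k_e$.

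Let $\mathcal G$ be generated by $\omega$ and the sorted list of ticket values, and let $\pi(r)$ be the holder of the $r$th smallest ticket. Tickets are independent, identically distributed and independent of $\omega$, so $\pi$ is uniform and independent of $\mathcal G$. The price $P_r=p_{\pi(r),e}$ is the height left by the first $r-1$ participants, divided by $B_e$. By Lemma~\ref{lem:feedback}, it is determined by $\mathcal G$ and $\pi(1),\dots,\pi(r-1)$. Lemma~\ref{lem:order} now gives $\E[G_e\mid\xi]\le\sqrt{2k_e}$.

\medskip\noindent\emph{Step 3: Adding the errors.}
If $n_e=0$, all three error terms in \eqref{eq:sum} vanish. Otherwise $\sqrt{2n_e}\le B_e<\sqrt{2n_e}+1$, and
\[
\frac{B_e-1}2+\frac{k_e}{B_e}+\sqrt{2k_e}\le\frac{\sqrt{2n_e}}2+\frac{\sqrt{2n_e}}2+\sqrt{2n_e}=\sqrt{8n_e}.
\]
Substituting into \eqref{eq:sum} proves the lemma. \qed

\subsection{Proofs of Theorem~\ref{thm:private} and Corollary~\ref{cor:learning}}\label{app:private}

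\begin{proof}[Proof of Theorem~\ref{thm:private}]
A Bayesian game with finitely many players, independent types in $[0,1]$, finite action sets and bounded measurable payoffs has an equilibrium \citep{mw}. Take a driver's ticket as her type. Take as her action a complete rule mapping her histories of states, signals, quotes and own actions to feasible actions. There are finitely many such rules. Expected utility, given all drivers' tickets and rules, is bounded and measurable. An equilibrium therefore exists.

Now fix any plan for $S$, and let $(y,z)$ be given by Lemma~\ref{lem:decentral}. All strategies are upward-looking. If driver $i$ switches to $y_i$, her quotes do not change, by Lemma~\ref{lem:feedback}. She is paid $p_{i,e}$ for each seat that she offers, including when the stack is empty and $p_{i,e}=0$. Her gain from switching is thus exactly $\Reg_i(y_i)$, which is at most zero if she best responds. Apply Lemma~\ref{lem:welfare} and take the supremum over plans.
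\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:learning}]
View the $K$ days as one economy, whose loss term is $K\Lambda$. At the end of a day, a driver knows the state, her signals and all her quotes, so she can evaluate every policy in $\Pi_i$. By Lemma~\ref{lem:feedback}, these evaluations do not depend on her own choices. On any such sequence, exponential weights with the optimally tuned learning rate has expected regret at most $\rho\sqrt{(K/2)\ln|\Pi_i|}$ against each fixed member of $\Pi_i$ \citep[Theorem~2.2]{cbl}.

Take a one-day balanced profile from Lemma~\ref{lem:decentral} and repeat it daily, with each driver drawing her coin only once. The result is balanced and has $K$ times the value. Each driver's policy in it is a mixture of fixed members of $\Pi_i$, so the regret bound applies. Apply Lemma~\ref{lem:welfare}, divide by $K$, and take the supremum over plans.
\end{proof}

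\subsection{Proof of Theorem~\ref{thm:public}}\label{app:public}

\emph{Step 1: A candidate profile.}
Fix $\varepsilon$ and the drivers' tickets $u$, and number the drivers $1,\dots,N$ in order of seniority. The \emph{record} of driver $i$ in period $t$ consists of $\xi^t$, the earlier actions of drivers $1,\dots,i$, and the ordered list of the drivers and period-$t$ requesting riders who are senior to $i$. There are finitely many records, and $i$'s record determines the record of each senior driver.

We define, by induction on $i$, a rule $\sigma_i$ that maps records to feasible actions. Suppose that drivers $1,\dots,i-1$ act according to $\sigma_1,\dots,\sigma_{i-1}$. There are no private signals, so $i$'s record determines her quotes, her feasible actions and their costs. The next period's riders have fresh tickets. Hence the law of her next record, given the entire history, depends only on her current record, her action and $u_1,\dots,u_i$. Whatever her juniors do, she faces the same finite Markov decision problem.

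Let $Q_i(\eta,\alpha)$ be her optimal expected utility from record $\eta$ onward if she takes action $\alpha$ there. Let $\sigma_i(\eta)$ be a maximizer, with ties broken in a fixed order. This rule depends on the tickets only through the names and tickets of $i$ and her seniors. So the profile $\sigma$ is upward-looking. Viewed as a profile of constant responses, it is an SPE, because each driver acts optimally after every history.

\medskip\noindent\emph{Step 2: There are generically no ties.}
Let $\eta$ be a record in period $t$. The seniors' rules do not depend on driver $i$'s costs, and her later values depend only on her later costs. Thus $Q_i(\eta,\alpha)+\varepsilon_{i,t,\alpha}$ does not depend on any coordinate $\varepsilon_{i,t,\cdot}$. If all other coordinates are fixed, a tie between $\alpha$ and a different action $\alpha'$ at $\eta$ occurs for just one value of $\varepsilon_{i,t,\alpha}$. There are finitely many choices of $(i,\eta,\alpha,\alpha')$. So for each $u$, the vectors $\varepsilon$ with a tie form a null set. The finite recursion in Step~1 is jointly measurable in $(u,\varepsilon)$. By Fubini's theorem, for almost every $\varepsilon$ there are no ties for almost every $u$.

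\medskip\noindent\emph{Step 3: Uniqueness.}
Fix such $\varepsilon$ and $u$, and any SPE. We claim that after every history each driver takes the action given by $\sigma$ with probability one. We use induction on $i$ and, for each $i$, backward induction on $t$.

Consider driver $i$ at a history in period $t$. By the first induction, her seniors follow $\sigma$ after this history and after every later one, including those reached by her deviations. Her current response does not affect their current actions, since responses are simultaneous and they precede her in the pass. By the second induction, she follows $\sigma_i$ from period $t+1$ on. Her continuation utility from a response that yields action $\alpha$ is therefore $Q_i(\eta,\alpha)$, where $\eta$ is her record. The maximizer is unique, so she takes $\sigma_i(\eta)$. This proves the claim.

\medskip\noindent\emph{Step 4: Welfare.}
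Every SPE has the same outcome as $\sigma$ almost surely. Each policy $y_i$ is available in driver $i$'s decision problem, so $\Reg_i(y_i)\le0$ under $\sigma$. Lemmas~\ref{lem:decentral} and~\ref{lem:welfare} give \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:prices}}\label{app:prices}

Sums over $j$ range over requesting riders, and $p_j$ denotes the price of $j$'s trip in a price vector $p$.

\medskip\noindent\emph{Step 1: Existence.}
Consider nonnegative price vectors with one coordinate for each pair $(e,\xi^t)$, where $e\in\trips_t$ and $\xi^t$ has positive probability. Let $\Phi_i(p)=\max_{y_i}\E[\sum_ep_ey_{i,e}-c_i(y_i)]$, and let
\[
F(p)=\sum_i\Phi_i(p)+\E\sum_j(v_j-p_j)^+ .
\]
The function $F$ is convex and continuous, and capping prices at $1$ does not increase it. It therefore has a minimizer $p^*$ over the nonnegative orthant with all coordinates in $[0,1]$. At $p^*$, some subgradient is nonnegative and vanishes on the coordinates where $p^*$ is positive.

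Each $\Phi_i$ is a maximum of finitely many affine functions, so its subgradients come from mixtures of optimal deterministic policies. The rider term is differentiable, because values have no atoms. The coordinate $(e,\xi^t)$ of this subgradient is thus $\Pr(\xi^t)$ times the conditional expected excess supply on $e$, under some optimal policies $y_i$ and $z_j=\one{v_j>p^*_j}$. Policies do not anticipate the state, so by (S1) conditioning on $\xi^t$ is the same as conditioning on $\xi$. Hence $p^*$ is competitive.

\medskip\noindent\emph{Step 2: Few riders are misallocated.}
Let $p^*$ be competitive, with profile $(y,z)$. Definition~\ref{def:competitive} gives $V(y,z)=F(p^*)$. Regrets are nonpositive in equilibrium, so Lemma~\ref{lem:welfare} gives $W\ge F(p^*)-\Lambda$.

Let $\hat z_j$ and $\hat y_i$ describe equilibrium service and actions. If we regard the tickets, all coins and the other participants' signals as driver $i$'s coin, then $\hat y_i$ is a policy. It therefore earns at most $\Phi_i(p^*)$ at prices $p^*$. Every served rider occupies a seat and $p^*\ge0$, so $W\le\sum_i\Phi_i(p^*)+\E\sum_j(v_j-p^*_j)\hat z_j$. Combining the two bounds,
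\[
\E\sum_j\big[(v_j-p^*_j)^+-(v_j-p^*_j)\hat z_j\big]\le\Lambda .
\]
Let $m_j=(v_j-p^*_j)^+-(v_j-p^*_j)\one{v_j>q_j}$. This equals the bracket above unless $j$ is stranded, in which case it exceeds the bracket by $p^*_j-v_j\le1-q_j$. By \eqref{eq:stranded} and $(B_e-1)/2\le\sqrt{8n_e}/4$, we obtain $\E\sum_jm_j\le5\Lambda/4$.

\medskip\noindent\emph{Step 3: From riders to prices.}
Apart from endpoints, $m_j$ equals $|v_j-p^*_j|$ when $v_j$ lies between $q_j$ and $p^*_j$, and is zero otherwise. Under private monitoring, the induction in Lemma~\ref{lem:feedback} shows that $q_j\in[0,1]$ is determined by the state, the tickets, and the signals and coins of $j$'s seniors. So $q_j$ is independent of $v_j$ given $\xi$. The density bound gives $\E[m_j\mid\xi,q_j]\ge\lambda(q_j-p^*_j)^2/2$, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

If $Z$ is a sum of $w\ge1$ independent uniform signs, then $\E Z^2=w$ and $\E Z^4\le3w^2$. H\"older's inequality gives
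\begin{equation}\label{eq:signs}
\E|Z|\ge(\E Z^2)^{3/2}(\E Z^4)^{-1/2}\ge\sqrt{w/3}.
\end{equation}

\noindent\emph{Part (i).}
There are $N=2n$ drivers with zero costs, and $T=2^N$ periods indexed by the vectors $H\in\{-1,1\}^N$. Each period has two trips, each requested by $n$ riders with value $1$. With her first action, driver $i$ chooses an itinerary $x_i\in\{-1,0,1\}$, which fixes all her actions. If $x_i=0$, she stays home. Otherwise, in period $H$ she offers a seat on the first trip if $x_iH_i=1$, and on the second trip if $x_iH_i=-1$.

Suppose that $w$ drivers work, and let $Z_H=\sum_ix_iH_i$. In period $H$ the less supplied trip has $(w-|Z_H|)/2$ seats, so at most $n+(w-|Z_H|)/2$ riders are served. By \eqref{eq:signs}, the average welfare per period is at most
\[
N-\tfrac12\big(N-w+\sqrt{w/3}\big)\le N-\tfrac12\sqrt{N/3}.
\]
Without a deficit, total expected utility is at most $T$ times this quantity.

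Now draw a coalition at random. Choose $n$ drivers uniformly, and give them independent uniform itineraries in $\{-1,1\}$. They offer at most $n$ seats on each trip, and $n/2$ in expectation. For each trip, choose uniformly as many riders as there are seats. The resulting coalition $S$ has $\OPT(S)\ge nT$, and it contains each participant with probability $1/2$. On average its utility is therefore at most $nT-\frac T4\sqrt{2n/3}$. Since $\sum_e\sqrt{n_e}=2T\sqrt n$ and $\sqrt{2/3}/8>1/10$, some realization of $S$ satisfies the claim.

\medskip\noindent\emph{Part (ii).}
In period $2$, one trip is requested by $n$ riders with value $1$. Each of $n$ local drivers learns privately in period $1$ whether she will be available. This happens independently with probability $1/2$, and an available local driver has zero cost. Each of $n$ remote drivers can serve the trip only if she pays $1/2$ in period $1$ to come.

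Let $X$ local drivers be available, and let $Y$ remote drivers come. Realized welfare is at most $\min\{n,X+Y\}-Y/2$. The planner sets $Y=n-X$, and any other choice loses at least $|X+Y-n|/2$. If no information passes between drivers in period $1$, then $Y$ is independent of $X$. Since $n/2$ is a median of $X$, inequality \eqref{eq:signs} bounds the expected loss below by
\[
\tfrac12\E|X-n/2|\ge\tfrac14\sqrt{n/3}\ge\sqrt n/7 .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}

\emph{Step 1: The outlay.}
The unit at height $h$ is bought and resold at the same price $1-h/B_e$. If the final stock is $h_e$, the net outlay is
\[
\sum_{h=1}^{h_e}\Big(1-\frac h{B_e}\Big)\le\frac{B_e-1}2\le\sqrt{dn_e/2}.
\]
Welfare equals total expected utility minus the total expected outlay.

\medskip\noindent\emph{Step 2: Incentives.}
Lemma~\ref{lem:feedback}, the existence argument in Appendix~\ref{app:private}, and Steps~1--3 of Appendix~\ref{app:public} use only the following facts about the mechanism. The stacks take finitely many values and start empty in each period. They are changed in ticket order. A participant's payments, and her changes to the stacks, are determined by her action and the heights that she meets. All of these hold for the stocks here. So equilibria exist in both settings, and every equilibrium outcome is that of an upward-looking profile in which no participant gains by switching to a policy at unchanged stocks.

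Fix a plan. As in Lemma~\ref{lem:decentral}, resampling gives policies $y_a$ with the same conditional expected costs, purchases and sales given $\xi$. Each participant's equilibrium utility is at least her expected utility from $y_a$ at the stocks that she meets in equilibrium.

\medskip\noindent\emph{Step 3: Payments under these policies.}
Fix a good, drop its index, and condition on $\xi$ throughout this step. Let $x_a^+$ and $x_a^-$ be the numbers of units that $y_a$ buys and sells; at most one of them is nonzero. Let $\mu^\pm=\E\sum_ax_a^\pm$, and let $k=\min\{\mu^+,\mu^-\}\le n$. Choose $\gamma^\pm\in[0,1]$ with $\gamma^\pm\mu^\pm=k$.

Let $p_a=1-h/B$ at the stock that $a$ meets. The $r$th unit that she buys costs $\min\{1,p_a+(r-1)/B\}$, and the $r$th unit that she sells earns $\max\{0,p_a-r/B\}$. Her average buying price is thus at most $\min\{1,p_a+\frac{d-1}{2B}\}$, and her average selling price is at least $\max\{0,p_a-\frac{d+1}{2B}\}$. Her net payment is therefore at most
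\[
\gamma^+x_a^+\Big(p_a+\frac{d-1}{2B}\Big)+(1-\gamma^+)x_a^+-\gamma^-x_a^-\Big(p_a-\frac{d+1}{2B}\Big).
\]
Let $s_a=\gamma^+x_a^+-\gamma^-x_a^-$. These variables are independent, their means sum to zero, and $\sum_a\E s_a^2\le d\sum_a\E|s_a|=2dk$. As in Step~2 of Appendix~\ref{app:welfare}, Lemma~\ref{lem:order} gives $\E\sum_ap_as_a\le\sqrt{2dk}$. The expected net payments for the good thus total at most
\[
\sqrt{2dk}+\frac{dk}{B}+(\mu^+-\mu^-)^+ .
\]

\medskip\noindent\emph{Step 4: Welfare.}
By Jensen's inequality, $(\mu^+-\mu^-)^+$ is at most the plan's conditional expected spending on the outside source. Subtracting the outlay from Step~1, we find that equilibrium welfare is at least the welfare of the plan minus
\[
\sum_e\Big(\frac{B_e-1}2+\frac{dn_e}{B_e}+\sqrt{2dn_e}\Big)\le\sum_e\sqrt{8dn_e}.
\]
Taking the supremum over plans completes the proof. \qed

\end{document}
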